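# Solvers of nearly linear cost for the high-order simplicial de Rham complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a preconditioner for the weighted Riesz maps of the de Rham complex, discretized by the standard simplicial finite elements of degree $p$ in any dimension $d\ge2$. Its condition number is bounded independently of the mesh size, of $p$, and of the ratio of the mass and stiffness coefficients. Apart from one lowest-order solve, an application takes $O(p^d\log^3p)$ arithmetic operations and $O(p^d)$ storage per cell. On tetrahedra this improves the $O(p^6)$ operations and $O(p^4)$ storage of Brubeck, Farrell, Kirby and Parker to $O(p^3\log^3p)$ and $O(p^3)$, and removes their restriction to stiffness-dominated problems.

The analysis also shows that the Hiptmair–Toselli and Arnold–Falk–Winther space decompositions are stable uniformly in $p$.

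## 1. Introduction

A finite element space of degree $p$ has $O(p^d)$ unknowns on each $d$-dimensional cell, so an ideal solver would need about $p^d$ operations per cell. We study this question for the weighted Riesz maps on a bounded Lipschitz polytope $\Omega\subset\mathbb R^d$. Given a finite element space $X^k$ of $k$-forms and a functional $\varrho$, one seeks $u\in X^k$ with

$$a^k(u,v):=(\beta u,v)+(\alpha\,\mathrm du,\mathrm dv)=\langle\varrho,v\rangle\qquad\forall v\in X^k.\tag{1.1}$$

For $d=3$ and $k=0,1,2$, these are the problems in $H(\mathrm{grad})$, $H(\mathrm{curl})$ and $H(\mathrm{div})$.

On simplicial meshes, Brubeck, Farrell, Kirby and Parker [9, Theorem 6.1] show that cell interiors can be split off any stable space decomposition, at the price of a factor $\max\{1,\beta h^2/\alpha\}$. Their solver needs $O(p^{3(d-1)})$ operations and $O(p^{2(d-1)})$ storage per patch, after an $O(p^{3d})$ computation on the reference cell. They pose the challenge of reaching the $O(p^{d+1})$ operations and $O(p^d)$ storage available on tensor-product cells. They also list as open the $p$-stability of the decomposition into stars of $(k-1)$-simplices for $k>1$, on which their recommended $H(\mathrm{div})$ solver rests.

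We settle both questions. Theorem 4.2 gives a uniformly bounded condition number with $O(p^d\log^3p)$ operations and $O(p^d)$ storage per cell, for both families of elements and every ratio $\beta/\alpha$. Corollary 4.6 gives the stability statement.

The construction rests on two facts. First, the part of a discrete form whose degree lies within $K$ of $p$ has mixed smoothness on the length scale $(pK)^{-1}$, and averaged canonical interpolants are stable on exactly that scale. We can therefore parametrize $X^k$ by scalar functions in Sobolev spaces. Second, the dual norms of these Sobolev spaces can be evaluated exactly by solving differential equations along rays through the vertices, and these equations preserve polynomials.

For earlier work, uniform stability of vertex-star decompositions is due to Pavarino [18] on tensor-product cells, to Schöberl et al. [21] on simplices, and to Falk and Winther [13] for differential forms; see [16] for variable degrees. These results leave the patch problems to be solved. Wavelet [5] and low-order-refined [20] preconditioners apply to tensor-product cells. Pazner [19] recently extended the latter to triangles, with the refined problem passed to algebraic multigrid. Sparse bases [4] and mass matrix preconditioners [1] are known on tetrahedra. We know of no earlier solver for (1.1) on tetrahedra with proven cost $O(p^{d+1})$.

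Several of our tools are borrowed. The preconditioner combines fictitious spaces [17], the multilevel sum of [8], and the potentials of [15]. Lemma 3.1 is a form of the contiguous relations for Jacobi polynomials on a simplex (compare [22]), and our averaged interpolants are de la Vallée Poussin means. The appendices use mollification by averaged pullbacks [10, 11] and the Čech–de Rham argument [7]. Lemma B.1 is known in three dimensions [12].

The result has limitations. Operations are counted in exact arithmetic, and the fast realization uses ill-conditioned Bernstein coefficients. We give neither a rounding error analysis nor experiments, and we do not estimate the constants. Whether the logarithms can be removed remains open.

## 2. Finite element discretization

### 2.1. Spaces and boundary conditions

Let $\mathcal T_h$ be a shape-regular, conforming, affine simplicial mesh of $\Omega$, not necessarily quasi-uniform. Let $\Gamma_D$ be a union of closed boundary facets. We identify a simplex $F$ with its set of $|F|$ vertices. The set of $l$-simplices is $\Delta_l(\mathcal T_h)$, and $\star\sigma$ is the union of the closed cells containing $\sigma$. All forms are smooth on each closed cell and have single-valued traces on subsimplices.

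In the notation of [3], let $X^k_p$ be the subspace of $\mathcal P^-_p\Lambda^k(\mathcal T_h)$ with zero trace on $\Gamma_D$. The Whitney forms are $W^k=X^k_1$. Fix $k\in0:d-1$ and $p\ge2$. The space $X^k$ in (1.1) is either

- $X^k_p$ (first kind), in which case we set $p'=p$; or
- the corresponding subspace of $\mathcal P_p\Lambda^k(\mathcal T_h)$ (second kind), in which case $p'=p+1$.

A positive cellwise constant function is a *weight* if its ratio on touching cells is bounded. We assume that $\alpha$ and $\beta$ are weights, with no relation between them. Constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $d$, shape regularity, and these ratio bounds.

The *fan* $\mathcal C$ of a vertex $V$ is the union of the orthants $\mathbb R_+^{T\setminus V}$, over cells $T\ni V$, glued along common faces. A *realization* is an injection $\mathcal C\to\mathbb R^d$ that is linear on each orthant. The tangent cone of $\Omega$ at $V$ is one example. Let $\mathcal C_D$ and $\mathcal C_N$ be the closed parts of $\partial\mathcal C$ that correspond to Dirichlet facets and to the other boundary facets.

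**Assumption 2.1.** Every fan has a realization and a nonempty open convex cone $\mathcal Y\subset\mathbb R^d$ such that neither $\mathcal C_D+\mathcal Y$ nor $\mathcal C_N-\mathcal Y$ meets $\mathcal C$.

**Remark 2.2.** The assumption holds in every dimension for pure Dirichlet or pure Neumann conditions, since the tangent cone is a Lipschitz epigraph. For $d\le3$ it also holds for mixed conditions, provided the Dirichlet facets around each vertex are consecutive.

Indeed, for $d=2$ realize the fan as a quadrant. For $d=3$ the link of a boundary vertex is a triangulated disc. By Tutte's theorem [14], it has a straight-line embedding with its boundary vertices at the corners of any prescribed strictly convex polygon. Place the Dirichlet arc on the upper half of a circle and the other arc on the lower half. Take $\mathcal C$ to be the cone over this polygon, and $\mathcal Y$ a narrow cone about the upward direction in the plane of the polygon.

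Shape regularity allows only finitely many marked fans up to isomorphism. We fix one realization of each, so constants depending on these choices are uniform. The algorithm does not use them.

### 2.2. Barycentric calculus

Let $T$ be a cell with vertices $v_i$ and barycentric coordinates $\lambda_i$. For a $k$-face $I=\{i_0<\dots<i_k\}$ put

$$u_I=u(v_{i_1}-v_{i_0},\dots,v_{i_k}-v_{i_0}),\qquad \phi_I=\sum_n(-1)^n\lambda_{i_n}\bigwedge_{m\ne n}\mathrm d\lambda_{i_m}.$$

Then $u=\sum_Iu_I\phi_I$. Each face $F$ carries Lebesgue measure normalized to mass $1/(\dim F)!$, and $\|u\|_T^2=\sum_I\int_Tu_I^2$. For a weight $\mathsf a$, set $\|u\|_{\mathsf a}^2=\sum_T\mathsf a_T\|u\|_T^2$. Scaling gives

$$a^k(u,u)\approx\|u\|^2_{\hat\beta}+\|\mathrm du\|^2_{\hat\alpha},\qquad\hat\beta_T=\beta h_T^{d-2k},\quad\hat\alpha_T=\alpha h_T^{d-2k-2}.\tag{2.1}$$

We write $v\prec u$ if, for every $T$, $\|v\|_T\lesssim\sum_{T'}\|u\|_{T'}$, where $T'$ ranges over a bounded number of layers of cells around $T$. This implies $\|v\|_{\mathsf a}\lesssim\|u\|_{\mathsf a}$ for every weight.

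The operator $D_i=(x-v_i)\cdot\nabla$ is tangent to every face containing $v_i$. It satisfies

$$(D_i-m)\mathcal P_m\subset\mathcal P_{m-1},\qquad[D_i,D_l]=D_i-D_l,\tag{2.2}$$

$$\int_FD_ig=\int_{F\setminus i}g-(\dim F)\int_Fg\qquad(i\in F,\ |F|\ge2).\tag{2.3}$$

We write $D_S$ and $D^\mu$ for products of these operators. By (2.2), reordering a product only adds terms with smaller multi-indices.

If $z$ is extended homogeneously of degree $n$ in $\lambda\in\mathbb R_+^{d+1}$, Euler's identity gives

$$\partial z/\partial\lambda_i=(n-D_i)z\quad\text{on }T.\tag{2.4}$$

Taking $n=-k-1$ and using Cartan's formula, we obtain for a $k$-face $\sigma$

$$\mathrm d(z\phi_\sigma)=\sum_{i\in T\setminus\sigma}\pm\big((D_i+k+1)z\big)\phi_{\sigma\cup i}.\tag{2.5}$$

## 3. Interpolation on a single cell

### 3.1. Canonical interpolants

For $\emptyset\ne I\subset T$, let $\mathcal N^I_m$ consist of the smooth functions $w$ with

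$$\int_Fwq=0\qquad\forall F\supset I,\ \forall q\in\mathcal P_{m-|F\setminus I|}(F).$$

Here $\mathcal P_n=\{0\}$ for $n<0$. Sorting the monomials $\lambda^\mu$, $|\mu|=m$, by $F=I\cup\operatorname{supp}\mu$ shows that there are $\dim\mathcal P_m$ conditions. If $w\in\mathcal P_m\cap\mathcal N^I_m$, then by induction on $F$ the restriction $w|_F$ is divisible by $\prod_{l\in F\setminus I}\lambda_l$, and therefore vanishes.

So there is a projection $\pi^I_m$ onto $\mathcal P_m$ with kernel $\mathcal N^I_m$. Put $E^I_m=\pi^I_m-\pi^I_{m-1}$. For $I=T$ these are $L^2$-orthogonal projections, which we denote by $Q_m$.

Let $\Pi_m$ be the canonical interpolant onto $\mathcal P^-_m\Lambda^k$, with $\Pi_0=0$ [3, §§4–5]. It commutes with $\mathrm d$ and with traces, and $\Pi_m\Pi_n=\Pi_{\min(m,n)}$. Its degrees of freedom are the moments of the trace on $F$ against $\mathcal P_{m+k-\dim F-1}\Lambda^{\dim F-k}(F)$. In our notation,

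$$\Pi_mu=0\iff u_I\in\mathcal N^I_{m-1}\quad\text{for all }k\text{-faces }I.\tag{3.1}$$

For a finitely supported sequence $g$ we write $g(\Pi)=\sum_{m\ge1}g(m)(\Pi_m-\Pi_{m-1})$ and $g(E^I)=\sum_{m\ge0} g(m)E^I_m$, and similarly $g(Q)$.

**Lemma 3.1.** Let $l\notin I$ and $I'=I\cup l$.

(a) If $w\in\mathcal N^I_m$, then $w\in\mathcal N^{I'}_{m-1}$ and $(D_l+m+|I|)w\in\mathcal N^{I'}_m$.

(b) If $w\in\mathcal N^{I'}_{m-1}$, then $\lambda_l(D_l+m+|I|)w\in\mathcal N^I_m$.

(c) With $g'(m)=(g(m)-g(m+1))/(2m+|I|)$,

$$g(E^I)=(g-mg')(E^{I'})+g'(E^{I'})D_l.\tag{3.2}$$

*Proof.* Let $F\supset I'$, $n=m+1-|F\setminus I|$ and $q\in\mathcal P_n$. By (2.3),

$$\int_Fq\,(D_l+m+|I|)w=\int_{F\setminus l}qw-\int_Fw\,(D_l-n)q,$$

and $(D_l-n)q\in\mathcal P_{n-1}$. Both terms vanish in case (a), whose first claim is immediate. In case (b), take $q$ divisible by $\lambda_l$; faces not containing $l$ contribute nothing.

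For (c), apply (a) to $w-v$, where $v=\pi^I_mw$. By (2.2), $E^{I'}_m(D_l+m+|I|)v=(2m+|I|)E^{I'}_mv$. Hence

$$\pi^I_mw=\pi^{I'}_{m-1}w+(2m+|I|)^{-1}E^{I'}_m(D_l+m+|I|)w.$$

Multiply by $g(m)-g(m+1)$ and sum over $m$. ∎

**Lemma 3.2.** For a $k$-form $u$ and $m\ge1$,

$$(\Pi_mu)_I=\pi^I_{m-1}u_I+\frac{1}{(m+k)(2m+k)}\sum_{l\notin I}\pm E^I_m\lambda_l(D_l+m+k+1)(\mathrm du)_{I\cup l},\tag{3.3}$$

with signs depending only on $I$ and $l$.

*Proof.* Let $v=\Pi_mu$. By (3.1), $v_I=\pi^I_{m-1}u_I+E^I_mv_I$. Let $\iota$ be contraction with $x-v_i$ for some $i\in I$. Since $v\in\mathcal P^-_m\Lambda^k$, the form $\iota v$ has degree at most $m$. Cartan's formula then gives $(m+k)v\equiv\iota\,\mathrm dv$ modulo $\mathcal P_{m-1}\Lambda^k$, so

$$(m+k)E^I_mv_I=\sum_{l\notin I}\pm E^I_m\lambda_l(\mathrm dv)_{I\cup l}.$$

As $\mathrm dv$ has degree at most $m-1$, (2.2) gives

$$(2m+k)E^I_m\lambda_l(\mathrm dv)_{I\cup l}=E^I_m\lambda_l(D_l+m+k+1)(\mathrm dv)_{I\cup l}.$$

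Finally, $\Pi_m\mathrm d(u-v)=0$. By (3.1) and Lemma 3.1(b), we may replace $\mathrm dv$ by $\mathrm du$ on the right. ∎

**Lemma 3.3.** We have $\|Q_nD_iQ_m\|\le2m+d$, and this block vanishes for $n>m$. The blocks $Q_n\lambda_iQ_m$ and $Q_n\lambda_iD_iQ_m$ vanish for $|n-m|>1$, and their norms are $O(1)$ and $O(m+1)$.

*Proof.* Let $u=Q_mu$. Then $Q_mD_iu=mu$, and (2.3) applied to $u^2$ gives $\|u\|^2_{T\setminus i}=(2m+d)\|u\|_T^2$. If $v=Q_nv$ with $n<m$, then (2.3) gives $\int_TvD_iu=\int_{T\setminus i}uv$. This proves the first claim.

The operators $\lambda_i$ and $\lambda_iD_i$ raise the degree by at most one. So do their adjoints $\lambda_i$ and $-(D_i+d)\lambda_i$. The remaining claims follow. ∎

### 3.2. Splitting in the polynomial degree

Fix a piecewise polynomial $\chi\in C^{d+2}(\mathbb R)$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Let $J=\lfloor\log_2p\rfloor-1$ and $K_j=2^j$. Define

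$$\chi_j(m)=\chi\big(2(p+1-m)/K_j\big)\quad(-1\le j\le J),\qquad\chi_j=0\quad(j>J),$$

$$f_j=\chi_j-\chi_{j+1},\qquad\tilde f_j=\chi_{j-1}-\chi_{j+2}\qquad(j\in0:J).$$

Then $\sum_jf_j(\Pi)=\chi_0(\Pi)=\Pi_p$ and $\tilde f_jf_j=f_j$. Moreover,

$$f_j(m)=\tilde f_j(m)=0\quad\text{unless}\quad K_j/4<p+1-m\le8K_j.\tag{3.4}$$

**Lemma 3.4.** Let $j\in0:J$ and $K=K_j$. The following hold on a cell $T$, for forms of any order $k\in0:d$.

(i) $\|\chi_j(\Pi)u\|\lesssim\|u\|$ for $u\in\mathcal P_{p+2K}\Lambda^k$. In particular, $\Pi_p$ is uniformly bounded on $\mathcal P_{p+2}\Lambda^k$.

(ii) $\sum_j\|f_j(\Pi)u\|^2\lesssim\|u\|^2$ for $u\in\mathcal P_p\Lambda^k$.

(iii) $\|\sum_j\tilde f_j(\Pi)w_j\|^2\lesssim\sum_j\|\tilde f_j(\Pi)w_j\|^2$ for smooth $w_j$.

(iv) For $g\in\{\chi_j,\tilde f_j\}$, a $k$-face $\sigma$, and smooth $z$,

$$\|g(\Pi)(z\phi_\sigma)\|\lesssim\sum_{S\subset T\setminus\sigma}(pK)^{-|S|}\|D_Sz\|.$$

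(v) Let $v=f_j(\Pi)u$. Let $w$ be either $v_\sigma$, or $\lambda_lv_I$ with $I\setminus\sigma=\{l\}$. Then $\|D_Sw\|\lesssim(pK)^{|S|}\|v\|$ for all $S\subset T\setminus\sigma$.

*Proof.* **Step 1: Scalar multipliers.** Let $\mathcal S$ denote sequences supported where $|m-p|\le CK$ and $m\ge p/2-C$, whose $n$th differences are $O(K^{-n})$ for the boundedly many orders used below.

Suppose $g$ is finitely supported and $g(m)-g(m+1)\in K^{-1}\mathcal S$. This holds for $g=\chi_j$ and for $g\in\mathcal S$. Then $g'\in(pK)^{-1}\mathcal S$ and $mg'\in K^{-1}\mathcal S$. Applying (3.2) once for each vertex outside $I$ gives

$$g(E^I)=g(Q)+K^{-1}g_\emptyset(Q)+\sum_{\emptyset\ne S\subset T\setminus I}(pK)^{-|S|}g_S(Q)D_S,\qquad g_S\in\mathcal S.\tag{3.5}$$

**Step 2: (i) and (ii).** Let $u\in\mathcal P_{p+2K}\Lambda^k$. Multiply (3.3) by $\chi_j(m)-\chi_j(m+1)$, sum over $m$, and use (3.5). The components of $\mathrm du$ are linear combinations of the $D_iu_I$. Hence each component of $\chi_j(\Pi)u-\chi_j(Q)u$ is a sum of boundedly many terms

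$$K^{-1}g(Q)u_I\qquad\text{or}\qquad g(Q)A_1\cdots A_su_I,\qquad g\in\mathcal S,\ s\le d+2.$$

Each factor $A_n$ is one of $(pK)^{-1}D_i$, $\lambda_i$, $p^{-1}\lambda_iD_i$, and at least one factor is of the first type.

Consider the numbers $\|Q_mw\|$ for $m\ge p-CK$. Only $O(K)$ of them are nonzero for the polynomials at hand. By Lemma 3.3, each of the three types acts boundedly on both their sum and their maximum, after increasing $C$ by one. For the first type, the maximum after its application is $O(K^{-1})$ times the sum before. Therefore

$$\|\chi_j(\Pi)u-\chi_j(Q)u\|\lesssim K^{-1/2}\sum_{m\ge p-CK}\|Q_mu\|.\tag{3.6}$$

The Cauchy–Schwarz inequality gives (i).

For (ii), put $x_t=\|Q_{p+1-t}u\|$. Then

$$\sum_jK_j^{-1}\Big(\sum_{t\le CK_j}x_t\Big)^2\lesssim\sum_jK_j^{-1/2}\sum_{t\le CK_j}t^{1/2}x_t^2\lesssim\|u\|^2.$$

Combine this with (3.6) and the bound $\sum_jf_j(m)^2\lesssim1$.

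**Step 3: (iii).** By (3.1) and (3.4), the components of $\tilde f_j(\Pi)w_j$ have degree less than $p+1-K_j/4$ and are orthogonal to $\mathcal P_{p-8K_j-d-1}$. Two terms are therefore orthogonal once their indices differ by more than a constant.

**Step 4: (iv).** Let $G(m)=\chi(2+(p-m)/K)$ and $\tilde z=G(E^\sigma)z\in\mathcal P_{p+K-1}$. By (3.5), $\|\tilde z\|$ is bounded by the right side of (iv).

We have $z-\tilde z\in\mathcal N^\sigma_p$. The form $\phi_\sigma$ is affine and has zero trace on faces not containing $\sigma$. Thus (3.1) gives $\Pi_p((z-\tilde z)\phi_\sigma)=0$. Now apply (i) to $\tilde z\phi_\sigma$.

**Step 5: (v).** By (3.1) and (3.4), $v_I\in\mathcal N^I_{p-8K-1}$ for all $I$. Since $\lambda_l$ vanishes on faces not containing $l$, we get $w\in\mathcal N^\sigma_{p-8K-2}\cap\mathcal P_{p+1}$.

By Lemma 3.1(a), every $D_Sw$ with $S\subset T\setminus\sigma$ is orthogonal to $\mathcal P_{p-8K-2-d}$. All these functions thus lie in the ranges of the same $O(K)$ projections $Q_m$. By Lemma 3.3, each factor $D_i$ costs $O(pK)$. ∎

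## 4. Preconditioning

### 4.1. Scalar spaces on stars

For $\sigma\in\Delta_k(\mathcal T_h)$, let $Z_\sigma$ consist of the continuous, cellwise smooth functions on $\star\sigma$ that vanish on the Dirichlet facets containing $\sigma$. Define

$$R_{j,\sigma}z=\tilde f_j(\Pi)(z\phi_\sigma).$$

This form lies in $X^k_p|_{\star\sigma}$, the subspace of forms with zero trace on all simplices not containing $\sigma$.

For $r\in\{1,2\}$ and $\ell\ge0$, put

$$|z|^2_{r,\ell}=\sum_{T\supset\sigma}\ \sum_{\mu\in\{0,\dots,r\}^{T\setminus\sigma}}4^{-\ell|\mu|}\|D^\mu z\|_T^2.$$

We need an equivalent norm whose dual is computable. Let $N=2^\ell+6d$. Let $\partial^\mu z$ denote the $\lambda$-derivatives of the extension of $z$ that is homogeneous of degree $N$. By (2.4),

$$\partial^{\mu+e_i}z=(N-|\mu|-D_i)\partial^\mu z.$$

Let $\mu$ range over multi-indices with entries in $0:r$, supported outside $\sigma$, such that $\sigma\cup\operatorname{supp}\mu$ is a mesh simplex not contained in $\Gamma_D$. Set $F_\mu=\sigma\cup\{i:\mu_i=r\}$ and

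$$\|z\|^2_{r,\ell}=\sum_\mu c_\mu\|\partial^\mu z\|^2_{F_\mu},\qquad c_\mu=N^{-2|\mu|-d+\dim F_\mu}.\tag{4.1}$$

Each term depends only on the restriction of $z$ to $\sigma\cup\operatorname{supp}\mu$, so it is well defined. The terms omitted because of $\Gamma_D$ vanish. We write $\|\cdot\|_{r,\ell,*}$ for the dual norm.

**Lemma 4.1.** (a) $\|z\|_{r,\ell}\approx|z|_{r,\ell}$ on $Z_\sigma$.

(b) If $\Lambda(z)=\sum_\mu\int_{F_\mu}g_\mu\partial^\mu z$ with $g_\mu\in L^2(F_\mu)$, then $\|\Lambda\|^2_{r,\ell,*}=\sum_\mu c_\mu^{-1}\|g_\mu\|^2_{F_\mu}$.

*Proof.* (a) Work on one cell. For $i\in F\setminus\sigma$, (2.3) gives

$$\|(n-D_i)y\|_F^2+n\|y\|^2_{F\setminus i}=\|D_iy\|_F^2+n(n+\dim F)\|y\|_F^2.$$

Take $y=\partial^\mu z$ and $n=N-|\mu|\approx N$. With $\nu(\mu,F)=N^{-|\mu|-(d-\dim F)/2}\|\partial^\mu z\|_F$, we obtain

$$\nu(\mu+e_i,F)+\nu(\mu,F\setminus i)\approx\nu(\mu+e_i,F)+\nu(\mu,F).$$

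Use this for $\mu_i=r-1,\dots,0$ and for each $i\in T\setminus\sigma$ in turn. It gives $\sum_\mu\nu(\mu,F_\mu)\approx\sum_\mu\nu(\mu,T)$. The operators $N^{-|\mu|}\partial^\mu$ and $N^{-|\mu|}D^\mu$ are bounded triangular combinations of each other, which proves (a).

(b) It suffices to show that the data $(\partial^\mu z|_{F_\mu})_\mu$ are dense in $\prod_\mu L^2(F_\mu)$. Let $h_\mu$ be smooth with compact support in the relative interior of $F_\mu$, extended homogeneously of degree $N-|\mu|$. Let $\mathcal J_i$ denote integration in $\lambda_i$ from $0$, and set

$$z=\sum_\mu\ \prod_{i\notin F_\mu}\frac{\lambda_i^{\mu_i}}{\mu_i!}\prod_{i\in F_\mu\setminus\sigma}\mathcal J_i^r\ h_\mu.$$

This function has data $h_\mu$, is continuous, and satisfies the boundary conditions. It is cellwise smooth where $s=\sum_{i\in\sigma}\lambda_i>0$.

Each $h_\mu$ is supported where $\lambda_i\le Cs$ for all $i\in F_\mu$. Hence the derivatives of $z$ of order $n\le2d$ are $O(s^{N-d-2n})$. Since $N>6d$, cutting $z$ off near $s=0$ gives elements of $Z_\sigma$ whose data converge to $(h_\mu)$. ∎

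### 4.2. The preconditioner

Let $\mathsf a,\mathsf b$ be weights, and let $\mathsf a_\sigma,\mathsf b_\sigma$ be their values on one cell containing $\sigma$. Put

$$L_j=\lceil\log_2(pK_j)\rceil,\qquad\ell_\sigma=\min\{\ell\ge0:4^\ell\mathsf a_\sigma\ge\mathsf b_\sigma\}.$$

Consider all indices $(\sigma,j,r,\ell)$ with $\sigma\in\Delta_k(\mathcal T_h)$, $j\in0:J$, and

$$(r,\ell)=(1,L_j)\qquad\text{or}\qquad r=2,\ \ \ell_\sigma\le\ell\le L_j.$$

For a family $\mathbf z$ of functions $z_{\sigma jr\ell}\in Z_\sigma$, define

$$\mathcal R\mathbf z=\sum R_{j,\sigma}z_{\sigma jr\ell},\qquad\mathcal E(\mathbf z)=\sum(\mathsf b_\sigma+4^\ell\mathsf a_\sigma)\|z_{\sigma jr\ell}\|^2_{r,\ell}.$$

Let $C^k_p[\mathsf a,\mathsf b]:(X^k_p)'\to X^k_p$ be the symmetric operator with quadratic form

$$\langle\varrho,C^k_p[\mathsf a,\mathsf b]\varrho\rangle=\sum\frac{\|\varrho\circ R_{j,\sigma}\|^2_{r,\ell,*}}{\mathsf b_\sigma+4^\ell\mathsf a_\sigma}=\sup_{\mathbf z\ne0}\frac{\langle\varrho,\mathcal R\mathbf z\rangle^2}{\mathcal E(\mathbf z)}.\tag{4.2}$$

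Let $A$ and $A_0$ be the operators of $a^k$ on $X^k$ and $W^k$. Let $B_0$ be any symmetric preconditioner on $W^k$ for which $B_0A_0$ has spectrum in $[\kappa_0^{-1},1]$. Our preconditioner is

$$B=B_0+C^k_p[\hat\alpha,\hat\beta]+\mathrm d\,C^{k-1}_{p'}[\hat\beta,\hat\beta]\,\mathrm d',\tag{4.3}$$

where $\mathrm d'$ is the transpose of $\mathrm d$. The last term is absent for $k=0$.

**Theorem 4.2.** Let $d\ge2$ and $k\in0:d-1$, let $X^k$ be of either kind, and let Assumption 2.1 hold. Then

$$\kappa(BA)\le C\kappa_0,$$

where $C$ is independent of $h$, $p$ and the sizes of $\alpha$ and $\beta$. Apart from one application of $B_0$, the operators $A$ and $B$ can be applied in $O(p^d\log^3p)$ arithmetic operations and $O(p^d)$ storage per cell. No setup is needed except that of $B_0$.

Thus conjugate gradients reduce the energy error by a factor $\eta$ in $O(\sqrt{\kappa_0}\log(2/\eta))$ iterations of this cost. The condition number bound rests on three propositions. The cost is established in Section 4.4.

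**Proposition 4.3.** If $\mathbf z$ is supported on a single $\sigma$, then $\|\mathcal R\mathbf z\|^2_{\mathsf b}+\|\mathrm d\mathcal R\mathbf z\|^2_{\mathsf a}\lesssim\mathcal E(\mathbf z)$. By finite overlap, the same bound holds for all $\mathbf z$.

*Proof.* By Lemma 3.4(iii), it suffices to treat one $j$. Write $L=L_j$ and $z=z_*+\sum_{\ell=\ell_\sigma}^Lz_\ell$, where $z_*$ is the term with $r=1$. Put $n_\ell=2^\ell|z_\ell|_{2,\ell}$. Then

$$|z|^2_{1,L}\lesssim|z_*|^2_{1,L}+4^{-\ell_\sigma}\sum_\ell n_\ell^2.$$

Since $\mathsf b_\sigma\le4^{\ell_\sigma}\mathsf a_\sigma$, Lemmas 3.4(iv) and 4.1(a) bound the mass term.

For the derivative, (2.5) and Lemma 3.4(iv) give on each cell

$$\|\mathrm dR_{j,\sigma}z\|\lesssim|z|_{1,L}+\sum_{i\notin\sigma}\ \sum_{S\subset T\setminus(\sigma\cup i)}2^{-L|S|}\|D_iD_Sz\|.$$

The function $z_*$ contributes $O(2^L|z_*|_{1,L})$. For the others, fix $i$ and $S$ and put $y_\ell=2^{-L|S|}D_Sz_\ell$. Then $\|D_i^sy_\ell\|\lesssim2^{\ell(s-1)}n_\ell$ for $s\le2$. By (2.3), it follows that $\|D_i^sy_\ell\|_{T\setminus i}\lesssim2^{\ell(s-1/2)}n_\ell$ for $s\le1$. For $\ell\le\ell'$ we obtain

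$$\Big|\int_TD_iy_\ell\,D_iy_{\ell'}\Big|=\Big|\int_{T\setminus i}y_{\ell'}D_iy_\ell-\int_Ty_{\ell'}(D_i+d)D_iy_\ell\Big|\lesssim2^{-(\ell'-\ell)/2}n_\ell n_{\ell'}.$$

Hence $\|\sum_\ell D_iy_\ell\|^2\lesssim\sum_\ell n_\ell^2$, which completes the proof. ∎

**Proposition 4.4.** For each $u\in X^k_p$ there is a family $\mathbf z$ with

$$\mathrm d\mathcal R\mathbf z=\mathrm du,\qquad\mathcal R\mathbf z\prec u,\qquad\mathcal E(\mathbf z)\lesssim\|u\|^2_{\mathsf a+\mathsf b}+\|\mathrm du\|^2_{\mathsf a}.$$

**Proposition 4.5.** (i) If $v\in X^k_p$ and $\mathrm dv\in W^{k+1}$, then $v=v_0+\mathrm d\psi$ with $v_0\in W^k$, $\psi\in X^{k-1}_p$, and $v_0,\psi,\mathrm d\psi\prec v$. For $k=0$, $\psi=0$.

(ii) For each $u\in X^k_p$ there is $u_1\in X^k_p$ with $\mathrm d(u-u_1)\in W^{k+1}$, $u_1\prec u$, and $u_1,\mathrm du_1\prec\mathrm du$.

Propositions 4.4 and 4.5 are proved in Appendices A and B.

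*Proof of the condition number bound.* Let $u\in X^k$. Then $\mathrm d\Pi_pu=\mathrm du$, and $\Pi_pu\prec u$ by Lemma 3.4(i). Apply Proposition 4.5(ii) to $\Pi_pu$. Then apply Proposition 4.4 to $u_1$ with weights $(\hat\alpha,\hat\beta)$. By (2.1), the resulting family satisfies $\mathcal E(\mathbf z)\lesssim a^k(u,u)$.

The form $v=u-\mathcal R\mathbf z$ lies in $X^k_{p'}$ and satisfies $\mathrm dv\in W^{k+1}$, $v\prec u$ and $\mathrm dv\prec\mathrm du$. Proposition 4.5(i), at degree $p'$, gives $v=v_0+\mathrm d\psi$. Since $\mathrm dv_0=\mathrm dv$, we have $a^k(v_0,v_0)\lesssim a^k(u,u)$.

If $k\ge1$, apply Proposition 4.4 to $\psi$, at degree $p'$ and with weights $(\hat\beta,\hat\beta)$. We mark the objects for $(k-1)$-forms by a tilde. Altogether,

$$u=v_0+\mathcal R\mathbf z+\mathrm d\tilde{\mathcal R}\tilde{\mathbf z},\qquad a^k(v_0,v_0)+\mathcal E(\mathbf z)+\tilde{\mathcal E}(\tilde{\mathbf z})\lesssim a^k(u,u).\tag{4.4}$$

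By (4.2) and the Cauchy–Schwarz inequality, $\langle\varrho,u\rangle^2\lesssim\kappa_0\langle\varrho,B\varrho\rangle\,a^k(u,u)$. Hence $A^{-1}\lesssim\kappa_0B$.

Conversely, Proposition 4.3 gives $a^k(\mathcal R\mathbf z,\mathcal R\mathbf z)\lesssim\mathcal E(\mathbf z)$ and $\|\mathrm d\tilde{\mathcal R}\tilde{\mathbf z}\|^2_{\hat\beta}\lesssim\tilde{\mathcal E}(\tilde{\mathbf z})$ for all families. So each term of (4.3) is $\lesssim A^{-1}$. ∎

### 4.3. Hiptmair–Toselli and Arnold–Falk–Winther decompositions

A space decomposition is *energy stable* if each $u$ splits into pieces whose energies sum to at most $C\,a^k(u,u)$.

**Corollary 4.6.** Under Assumption 2.1 and for $k\ge1$, the decompositions

$$X^k=W^k+\sum_{\tau\in\Delta_{k-1}(\mathcal T_h)}\mathrm dX^{k-1}_{p'}|_{\star\tau}+\sum_{\sigma\in\Delta_k(\mathcal T_h)}X^k|_{\star\sigma}$$

of [15] and

$$X^k=W^k+\sum_{\tau\in\Delta_l(\mathcal T_h)}X^k|_{\star\tau},\qquad l\in0:k-1,$$

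of [2] are energy stable, uniformly in $h$, $p$, $\alpha$ and $\beta$.

*Proof.* Group the terms of (4.4) by simplex and apply Proposition 4.3 to each group. This proves the first statement. For the second, assign each group to an $l$-face of its simplex. Each $l$-simplex receives boundedly many groups. ∎

Together with [9, Theorem 6.1], this shows that the edge-star decomposition recommended there for $H(\mathrm{div})$ is $p$-robust when $\beta h^2/\alpha$ is bounded.

### 4.4. Computational cost

We store a form through its components on each cell, and a functional as a sum of cell functionals. Conjugate gradients need no other representation. A polynomial of degree $n=O(p)$ is stored in the basis $\lambda^\mu$, $|\mu|=n$. We use three groups of operations.

**(E1) Sparse operations, cost $O(p^d)$.** These are multiplication by $\lambda_i$, raising or lowering the formal degree by one, restriction to a face, $D_i$, and $(c+D_i)^{-1}$ for $c>0$. Each is a sparse product or a sparse triangular solve. For the last two, note that

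$$D_i\lambda^\mu=(n-\mu_i)\lambda^\mu-\mu_i\sum_{l\ne i}\lambda^{\mu-e_i+e_l}.$$

**(E2) Gram matrices, cost $O(p^d\log p)$.** The entries $\int_T\lambda^{\mu+\nu}=(\mu+\nu)!/(2n+d)!$ depend only on $\mu+\nu$. A matrix-vector product is therefore a $d$-dimensional convolution.

**(E3) Multipliers $g(Q)$ and inverse Gram matrices, cost $O(p^d\log^2p)$.** These reduce to a change to or from an orthogonal basis. Put $s=1-\lambda_d$. Let $Y_\nu$ be the orthogonal basis of the facet $\lambda_d=0$, extended homogeneously with degree $|\nu|$. The products $Y_\nu P^{(0,2|\nu|+d-1)}_m(2s-1)$ with Jacobi polynomials form an orthogonal basis on $T$.

To expand a polynomial, collect the powers of $\lambda_d$ and expand their coefficients recursively on the facet. There remain $O(p^{d-1})$ univariate conversions, one for each $\nu$. Each consists of a convolution, passing from Bernstein to monomial coefficients, and a change from monomials to a basis given by a three-term recurrence. The latter change and its inverse cost $O(p\log^2p)$ operations [6].

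All these operations and their transposes need $O(p^d)$ storage, and the transposes have the same cost. The operator $A$ is applied by (E1) and (E2).

To apply (4.2), we compute the representation of Lemma 4.1(b) for $\varrho\circ R_{j,\sigma}$. As in Step 4 of Lemma 3.4,

$$R_{j,\sigma}z=\tilde f_j(\Pi)(\phi_\sigma\pi^\sigma_pz).$$

By (3.2) and (3.3), the map $y\mapsto\tilde f_j(\Pi)(\phi_\sigma y)$ on $\mathcal P_p$ consists of $O(1)$ operations (E1) and (E3). Transpose it, apply an inverse Gram matrix, and expand $\pi^\sigma_p$ by (3.2). This writes the contribution of a cell $T$ as

$$\sum_{S\subset T\setminus\sigma}\int_Tq_SD_Sz,\qquad q_S\in\mathcal P_p.$$

For each pair $(r,\ell)$, rewrite $D_S$ as a combination of the $\partial^\mu$ with $\mu\in\{0,1\}^S$. Whenever $i\in F\setminus\sigma$ and $\mu_i<r$, use the following consequence of (2.3):

$$\int_Fq\,\partial^\mu z=\int_Fg\,\partial^{\mu+e_i}z+\int_{F\setminus i}g\,\partial^\mu z,\qquad g=(N-|\mu|+\dim F+D_i)^{-1}q.$$

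After $O(1)$ operations (E1), all terms have $F=F_\mu$. Add the contributions of the cells, and discard the indices excluded by $\Gamma_D$. This yields polynomials $g_\mu$ that depend linearly on $\varrho$.

By Lemma 4.1(b), each term of (4.2) is applied by running this map, multiplying by weighted Gram matrices, and running the transposed map.

Per cell, there are $O(\log p)$ pairs $(\sigma,j)$, each with $O(1)$ operations (E3). There are $O(\log^2p)$ indices $(\sigma,j,r,\ell)$, each with $O(1)$ operations (E1) and (E2). The total is $O(p^d\log^3p)$. Accumulating the terms one at a time keeps the storage at $O(p^d)$. This completes the proof of Theorem 4.2. ∎

## Appendix A. Multilevel splittings

### A.1. Smoothing on a fan

Let $\mathcal C$ be a fan, realized as in Assumption 2.1, with orthant coordinates $\xi_i$. A form on $\mathcal C$ is *admissible* if it is smooth on each closed orthant and has single-valued traces, compact support, and zero trace on $\mathcal C_D$.

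Write $w=\sum_Aw_A\,\mathrm d\xi_A$. For $0<\epsilon\le1$ define, summing also over the orthants,

$$[w]_\epsilon=\sum_A\sum_{S\cap A=\emptyset}\epsilon^{|S|}\|\partial_Sw_A\|,\qquad\|w\|_{H^n_\epsilon}=\sum_{m\le n}\epsilon^m\|\nabla^mw\|,$$

where $\partial_S=\prod_{i\in S}\partial/\partial\xi_i$. Note that $\epsilon[\mathrm dw]_\epsilon\lesssim[w]_\epsilon\lesssim\|w\|_{H^d_\epsilon}$.

**Lemma A.1.** There are pairs of operators $(S,H)$, preserving admissibility and satisfying $I-S=\mathrm dH+H\mathrm d$, with the following properties for each fixed $n$.

(a) $(S_1,H_1)$ satisfies $\|S_1w\|_{H^n_\epsilon}+\epsilon^{-1}[H_1w]_\epsilon\lesssim[w]_\epsilon$.

(b) $(S_2,H_2)$ satisfies $\|S_2w\|_{H^n_\epsilon}+\epsilon^{-1}\|H_2w\|_{H^n_\epsilon}\lesssim\|w\|_{H^{n+d}_\epsilon}$. The form $S_2w$ extends smoothly to a neighbourhood of $\mathcal C$ in $\mathbb R^d$ and vanishes near $\mathcal C_D$.

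(c) For $0<t\le1$, a pair $(\Sigma_t,G_t)$ is defined on forms with the last two properties. It satisfies $\|\Sigma_tw\|_{H^n_t}\lesssim\|w\|$ and $\|G_tw\|_{H^n_\epsilon}\lesssim t\|w\|_{H^n_\epsilon}$.

The value of each output at a point depends only on the input within distance $O(\epsilon)$, or $O(t)$ in (c).

*Proof.* **Step 1: (a).** Let $\eta\in C^\infty[0,\infty)$ equal $1$ near $0$ and vanish on $[1,\infty)$. On the half-line, define

$$H(g\,\mathrm dx)(x)=\int_0^x\eta((x-s)/\epsilon)g(s)\,ds,\qquad S=I-\mathrm dH-H\mathrm d.$$

On $1$-forms, $S$ is convolution of the zero extension with the smooth kernel $-\epsilon^{-1}\eta'(\cdot/\epsilon)$. Thus $S:L^2\to H^n_\epsilon$ and $\epsilon^{-1}H:L^2\to H^1_\epsilon$ are uniformly bounded. On $0$-forms, $Sg=g-H\mathrm dg$ and $\mathrm dSg=S\mathrm dg$, so $S:H^1_\epsilon\to H^n_\epsilon$ is uniformly bounded. Also $H\mathrm dg(0)=0$ and $Sg(0)=g(0)$.

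Let $S^{(i)},H^{(i)}$ be these operators acting in the variable $\xi_i$, with $\mathrm d\xi_i$ written first. On orthants without the coordinate $\xi_i$, set $S^{(i)}=I$ and $H^{(i)}=0$. The values at $0$ show that both commute with traces. Order the coordinates and take

$$S_1=\prod_iS^{(i)},\qquad H_1=\sum_iH^{(i)}\prod_{l<i}S^{(l)}.$$

The bounds follow because $[\cdot]_\epsilon$ is equivalent to a tensor-product Hilbert norm.

**Step 2: (b).** Extend each $\xi_i$ to a Lipschitz function on $\mathbb R^d$. Let $\Phi_i$ be $(\xi_i-\epsilon)_+$ mollified at radius $c\epsilon$, with $c$ so small that $\Phi_i=0$ wherever $\xi_i\le\epsilon/2$.

The map $\Phi$ with coordinates $\Phi_i$ sends a neighbourhood of each $x\in\mathcal C$ smoothly into the smallest face of $\mathcal C$ containing $x$. So $S_2w=\Phi^*w$ is smooth and vanishes near $\mathcal C_D$. The straight-line homotopy from $\Phi$ to the identity preserves every face, and we let $H_2$ be its homotopy operator.

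On each orthant, $|\nabla^m(\Phi-\mathrm{id})|\lesssim\epsilon^{1-m}$ for all $m\ge0$. The bounds follow from the chain rule and Sobolev's embedding on the intersections of the orthant with balls of radius $C\epsilon$.

**Step 3: (c).** Choose a signed $\rho\in C_c^\infty(\mathcal Y)$ with $\int\rho=1$ and $\int y\rho(y)\,dy=0$. With $\tilde w$ the zero extension of $w$, set

$$\Sigma_tw(x)=\int\rho(y)\tilde w(x+ty)\,dy,\qquad G_tw(x)=-\int_0^t\!\!\int\rho(y)\,\iota_y\tilde w(x+sy)\,dy\,ds.$$

The form $\tilde w$ is smooth off $\mathcal C_N$. By Assumption 2.1, $x+sy\notin\mathcal C_N$ for $x$ in the interior of $\mathcal C$. We may therefore differentiate under the integrals, which gives the bounds and, by Cartan's formula, the homotopy identity. The outputs vanish on $\mathcal C_D$ because $\mathcal C_D+\mathcal Y$ misses $\mathcal C$. ∎

**Lemma A.2.** Let $t_\ell=2^{-\ell}$ and $\epsilon=t_L$. For each admissible $w$ there are admissible forms $y_*,y_0,\dots,y_L$, supported within a bounded distance of $\operatorname{supp}w$, such that $\mathrm d(y_*+\sum_\ell y_\ell)=\mathrm dw$ and

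$$[y_*]_\epsilon\lesssim\epsilon[\mathrm dw]_\epsilon\lesssim[w]_\epsilon,\qquad\sum_{\ell=0}^L4^\ell\|y_\ell\|^2_{H^{2d}_{t_\ell}}\lesssim[w]^2_\epsilon+[\mathrm dw]^2_\epsilon,$$

$$\Big\|\sum_{\ell\le n}y_\ell\Big\|_{H^{2d}_{t_n}}\lesssim[w]_\epsilon\qquad(n\in0:L).$$

*Proof.* Put $v=S_2S_1w$ and

$$y_*=(H_1+H_2S_1+G_\epsilon S_2S_1)\mathrm dw,\qquad y_0=\Sigma_1v,\qquad y_\ell=(G_{2t_\ell}-G_{t_\ell})\mathrm dv\quad(\ell\ge1).$$

The three homotopy identities show that $w-y_*-\sum_\ell y_\ell$ is exact. Lemma A.1 bounds $y_*$ and $y_0$, and gives $\|v\|\lesssim[w]_\epsilon$ and $\|\mathrm dv\|\lesssim[\mathrm dw]_\epsilon$.

The operator $G_{2t}-G_t$ is a convolution with symbol $t\,\mathsf m(t\zeta)$. Here $\mathsf m$ is a Schwartz function, and $\mathsf m(0)=0$ by the moment condition on $\rho$. Therefore, uniformly in $\zeta$ and $n$,

$$\sum_\ell(1+|t_\ell\zeta|)^{4d}|\mathsf m(t_\ell\zeta)|^2\lesssim1,\qquad\sum_{\ell\le n}(1+|t_n\zeta|)^{2d}|t_\ell\zeta|\,|\mathsf m(t_\ell\zeta)|\lesssim1.$$

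The first inequality and Plancherel's theorem, applied to the zero extension of $\mathrm dv$, give the square sum bound.

That zero extension differs from the distribution $\mathrm d\tilde v$ only on $\mathcal C_N$, which the convolution does not see from the interior of $\mathcal C$. The second inequality, applied to $\tilde v$, thus bounds the partial sums. ∎

### A.2. Proof of Proposition 4.4

**Step 1: Coordinates.** For a vertex $V$, the functions $\xi_i=\lambda_i/\lambda_V$ identify $\{\lambda_V>0\}$ with the fan of $V$. For $\sigma=A\cup V$ and $i\ne V$, direct calculation gives

$$\mathrm d\xi_A=\pm\lambda_V^{-k-1}\phi_\sigma,\qquad D_i=-\lambda_V^{-1}\,\partial/\partial\xi_i.$$

An admissible form $y$ therefore equals $\sum_{\sigma\ni V}z_\sigma\phi_\sigma$, with $z_\sigma=\pm\lambda_V^{-k-1}y_A\in Z_\sigma$. On any fixed bounded part of the fan,

$$\sum_{\sigma\ni V}|z_\sigma|_{1,L}\approx[y]_{2^{-L}},\qquad|z_\sigma|_{2,\ell}\lesssim\|y\|_{H^{2d}_{2^{-\ell}}}.\tag{A.1}$$

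**Step 2: Localization.** Let $u_j=f_j(\Pi)u$ and $\epsilon=2^{-L_j}$. For $V\notin I$ we have $\lambda_V\phi_I=\sum_{l\in I}\pm\lambda_l\phi_{(I\setminus l)\cup V}$. So the coefficients of $u_j$ in Step 1 are

$$z_\sigma=(u_j)_\sigma+\lambda_V^{-1}\sum_{l\notin\sigma}\pm\lambda_l(u_j)_{(\sigma\setminus V)\cup l}.$$

Lemma 3.4(v) bounds their mixed derivatives wherever $\lambda_V$ is bounded below. The same applies to $\mathrm du_j=f_j(\Pi)\mathrm du$.

Let $\vartheta\ge0$ be smooth and vanish exactly on $(-\infty,1/(2d+2)]$. Put $\theta_V=\vartheta(\lambda_V)/\sum_{V'}\vartheta(\lambda_{V'})$. Then $w=\theta_Vu_j$ is admissible, and

$$[w]_\epsilon\lesssim\|u_j\|_{\star V},\qquad[\mathrm dw]_\epsilon\lesssim\|u_j\|_{\star V}+\|\mathrm du_j\|_{\star V}.\tag{A.2}$$

**Step 3: Definition of $\mathbf z$.** Apply Lemma A.2 to each such $w$, with $L=L_j$, and expand the resulting forms as in Step 1. For each $\sigma\ni V$, assign their $\sigma$-coefficients as follows.

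- If $\ell_\sigma>L_j$, assign the coefficient of $y_*+\sum_\ell y_\ell$ to $(r,\ell)=(1,L_j)$. The factor in $\mathcal E$ is then at most $2\mathsf b_\sigma$.
- Otherwise, assign $y_*$ to $(1,L_j)$, assign $\sum_{\ell\le\ell_\sigma}y_\ell$ to $(2,\ell_\sigma)$, and assign each remaining $y_\ell$ to $(2,\ell)$. All factors are at most $2\cdot4^\ell\mathsf a_\sigma$, and $4^{\ell_\sigma}\mathsf a_\sigma\le\mathsf a_\sigma+4\mathsf b_\sigma$.

By Lemma A.2, Lemma 4.1(a) and (A.1), the contribution to $\mathcal E$ is in both cases

$$\lesssim(\mathsf a_\sigma+\mathsf b_\sigma)[w]_\epsilon^2+\mathsf a_\sigma[\mathrm dw]_\epsilon^2.$$

Let $\mathbf z$ be the sum of these assignments over $V$. The bound for $\mathcal E(\mathbf z)$ follows from (A.2) and Lemma 3.4(ii).

Finally, let $y^{V,j}=y_*+\sum_\ell y_\ell$, so that $\mathcal R\mathbf z=\sum_j\tilde f_j(\Pi)\sum_Vy^{V,j}$. Then

$$\mathrm d\mathcal R\mathbf z=\sum_j\tilde f_j(\Pi)\mathrm du_j=\mathrm du.$$

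Since $[y^{V,j}]_\epsilon\lesssim\|u_j\|_{\star V}$, Lemma 3.4(ii)–(iv) gives $\mathcal R\mathbf z\prec u$. ∎

## Appendix B. Splitting off the Whitney forms

For any mesh simplex $\tau$, let $Y^k_p(\tau)$ be the subspace of $\mathcal P^-_p\Lambda^k(\star\tau)$ with zero trace on the Dirichlet facets containing $\tau$. No condition is imposed on the rest of $\partial(\star\tau)$. We call the elements of $Y^k_1(\tau)$ Whitney forms.

### B.1. Potentials on stars

**Lemma B.1.** For $k\ge1$, each closed $u\in Y^k_p(\tau)$ equals $\mathrm d\psi$ for some $\psi\in Y^{k-1}_p(\tau)$ with $\|\psi\|\lesssim\|u\|$.

*Proof.* Let $c$ be the barycentre of $\tau$, let $\Theta_s(x)=c+s(x-c)$, and let $\iota$ be contraction with $x-c$. Put

$$\mathcal K_su=\int_s^1\Theta_t^*(\iota u)\,\frac{dt}t.$$

For closed $u$ we have $u=\Theta_s^*u+\mathrm d\mathcal K_su$. The operator $\mathcal K_s$ preserves single-valued traces and the boundary conditions, and maps closed forms of $Y^k_p(\tau)$ into $Y^{k-1}_p(\tau)$. It is $L^2$-bounded for fixed $s>0$, and $\mathcal K_0$ is bounded in the cellwise $C^n$ norms. This settles bounded $p$, so we may assume $p$ is large.

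**Step 1: Lowering the degree.** On each cell, split $u$ into parts homogeneous in $x-c$. Each part has norm at most $C_0^p\|u\|$, for some $C_0\ge1$. This follows from $\|u\|_\infty\lesssim p^d\|u\|$ and the exponential bound for the coefficients of a polynomial bounded on $[0,1]$.

Fix $s=(2C_0)^{-2}$ and let $v=\Theta_s^*u$. On each cell, $v$ lies within $p2^{-p}\|u\|$ of $\mathcal P_{\lfloor p/2\rfloor}\Lambda^k$. The operator $\chi_J(\Pi)$ reproduces that space. By Lemma 3.4(i), the closed form $e=v-\chi_J(\Pi)v$ satisfies $\|e\|\lesssim p2^{-p}\|u\|$. Hence

$$\|\mathcal K_0e\|\lesssim p^d\|e\|\lesssim\|u\|.$$

**Step 2: A smooth potential.** Choose $V\in\tau$, and embed $\star V$ in its fan by the affine coordinates $\xi_i=\lambda_i$. The set $U=\Theta_s(\star\tau)$ is a compact subset of $\{\lambda_i>0\ \forall i\in\tau\}$. Multiply $u$ by a fixed cutoff, supported in the latter set and equal to $1$ near $U$. This gives an admissible form $w$.

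Let $\epsilon=2^{-L_J}\approx p^{-2}$. By Markov's inequality, $\|w\|_{H^{2d}_\epsilon}\lesssim\|u\|$. For a fixed small $t$ and large $p$, the operators of Lemma A.1 evaluated on $U$ see only the region where $\mathrm dw=0$. Thus on $U$,

$$u=\mathrm d\psi_1,\qquad\psi_1=H_2w+G_tS_2w+\mathcal K_0\Sigma_tS_2w,\qquad\|\psi_1\|_{H^d_\epsilon(U)}\lesssim\|u\|.$$

By Lemma 3.4(iv), $\psi_2=\chi_J(\Pi)\Theta_s^*\psi_1\in Y^{k-1}_p(\tau)$ satisfies $\|\psi_2\|\lesssim\|u\|$. Also $\mathrm d\psi_2=\chi_J(\Pi)v$. Take $\psi=\mathcal K_su+\mathcal K_0e+\psi_2$. ∎

**Lemma B.2.** Let $w\in Y^k_p(\tau)$, and suppose $\mathrm dw$ is a Whitney form. Then $\|\mathrm dw\|_T\lesssim\|w\|_T$ on each cell. Moreover, $w=y+\mathrm d\psi$ with $y$ a Whitney form, $\psi\in Y^{k-1}_p(\tau)$, and $\|y\|+\|\psi\|\lesssim\|w\|$.

*Proof.* The form $\mathrm dw$ is cellwise constant. Testing it against constant forms times a fixed cell bubble, and integrating by parts, gives the first claim.

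The form $\mathcal K_0\mathrm dw$ is Whitney, and $w-\mathcal K_0\mathrm dw$ is closed. For $k\ge1$, apply Lemma B.1 to this difference. For $k=0$ the difference is constant, and we take $\psi=0$. ∎

### B.2. Proof of Proposition 4.5

Let $\mathcal Q^{n,k}$ consist of the alternating families $(w_\tau)$, indexed by ordered $n$-simplices, with $w_\tau\in Y^k_p(\tau)$. Let $\delta:\mathcal Q^{n,k}\to\mathcal Q^{n+1,k}$ be the Čech coboundary, which commutes with $\mathrm d$. The families in $\mathcal Q^{0,k}$ with $\delta w=0$ are the elements of $X^k_p$. We use $\prec$ for families in the obvious way.

Define

$$(\mathsf h_mw)_\tau=\Pi_m\sum_V\lambda_Vw_{V\tau}.$$

The factor $\lambda_V$ ensures single-valued traces and the boundary conditions on $\star\tau$. If $\delta w=0$ and $w$ has degree $m$, then $\delta\mathsf h_mw=w$.

**Step 1: Gluing.** We claim the following. If $\psi\in\mathcal Q^{n,k}$ and $\mathrm d\delta\psi$ is Whitney, then there is $\varphi\in\mathcal Q^{n,k}$ with

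$$\delta\varphi=0,\qquad\mathrm d(\psi-\varphi)\text{ Whitney},\qquad\varphi\prec\psi.$$

Lemma B.2 then also gives $\mathrm d(\psi-\varphi)\prec\psi$.

We use induction on $k$, for all $n$. By Lemma B.2, $\delta\psi=y+\mathrm d\gamma$, with $y$ Whitney, $\gamma\in\mathcal Q^{n+1,k-1}$, and $y,\gamma\prec\psi$. For $k=0$ we have $\gamma=0$ and set $\gamma'=0$. Otherwise $\mathrm d\delta\gamma=-\delta y$ is Whitney, and the induction hypothesis gives $\gamma'$ with $\delta\gamma'=0$ and $\mathrm d(\gamma-\gamma')$ Whitney.

Thus $\delta\psi=y'+\mathrm d\gamma'$, where $y'$ is Whitney, $\delta y'=0$, and $y',\gamma',\mathrm d\gamma'\prec\psi$. Put

$$\varphi=\psi-\mathsf h_1y'-\mathrm d\mathsf h_p\gamma'.$$

Then $\delta\varphi=0$, and $\mathrm d(\psi-\varphi)=\mathrm d\mathsf h_1y'$ is Whitney. Since $\mathrm d$ commutes with $\Pi_p$, Lemma 3.4(i) gives $\varphi\prec\psi$.

**Step 2: (i).** By Lemma B.2, write $v=y_V+\mathrm d\psi_V$ on each $\star V$. For $k=0$ this already shows that $v$ is Whitney. For $k\ge1$, the family $\mathrm d\delta\psi=-\delta y$ is Whitney. Step 1 gives $\varphi\in X^{k-1}_p$ with $\varphi\prec v$. On each star,

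$$v_0:=v-\mathrm d\varphi=y_V+\mathrm d(\psi_V-\varphi).$$

So $v_0\in W^k$ and $v_0\prec v$, whence also $\mathrm d\varphi\prec v$.

**Step 3: (ii).** Let $\psi_V$ be the element of $Y^k_p(V)$ of least norm with $\mathrm d\psi_V=\mathrm du$. Then $\|\psi_V\|\le\|u\|_{\star V}$, and $\|\psi_V\|\lesssim\|\mathrm du\|_{\star V}$ by Lemma B.1. Since $\mathrm d\delta\psi=0$, Step 1 applies, and $u_1=\varphi$ has the required properties. ∎

## References

1. M. Ainsworth and S. Jiang, *Preconditioning the mass matrix for high order finite element approximation on tetrahedra*, SIAM J. Sci. Comput. 43 (2021).
2. D. N. Arnold, R. S. Falk and R. Winther, *Multigrid in H(div) and H(curl)*, Numer. Math. 85 (2000).
3. D. N. Arnold, R. S. Falk and R. Winther, *Finite element exterior calculus, homological techniques, and applications*, Acta Numer. 15 (2006).
4. S. Beuchler and V. Pillwein, *Sparse shape functions for tetrahedral p-FEM using integrated Jacobi polynomials*, Computing 80 (2007).
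5. S. Beuchler, R. Schneider and C. Schwab, *Multiresolution weighted norm equivalences and applications*, Numer. Math. 98 (2004).
6. A. Bostan, B. Salvy and É. Schost, *Fast conversion algorithms for orthogonal polynomials*, Linear Algebra Appl. 432 (2010).
7. R. Bott and L. W. Tu, *Differential Forms in Algebraic Topology*, Springer, 1982.
8. J. H. Bramble, J. E. Pasciak and J. Xu, *Parallel multilevel preconditioners*, Math. Comp. 55 (1990).
9. P. D. Brubeck, P. E. Farrell, R. C. Kirby and C. Parker, *Fast solvers for the high-order FEM simplicial de Rham complex*, arXiv:2506.17406.
10. S. H. Christiansen and R. Winther, *Smoothed projections in finite element exterior calculus*, Math. Comp. 77 (2008).
11. M. Costabel and A. McIntosh, *On Bogovskiĭ and regularized Poincaré integral operators for de Rham complexes on Lipschitz domains*, Math. Z. 265 (2010).
12. A. Ern, J. Guzmán, P. Potu and M. Vohralík, *Discrete Poincaré inequalities: a review on proofs, equivalent formulations, and behavior of constants*, arXiv:2412.11796.
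13. R. S. Falk and R. Winther, *Local space-preserving decompositions for the bubble transform*, arXiv:2312.13161.
14. M. S. Floater, *One-to-one piecewise linear mappings over triangulations*, Math. Comp. 72 (2003).
15. R. Hiptmair and A. Toselli, *Overlapping and multilevel Schwarz methods for vector valued elliptic problems in three dimensions*, in Parallel Solution of Partial Differential Equations, Springer, 2000.
16. S. Li and W. Zheng, *Owner-selected bubble transforms and coefficient-robust Schwarz preconditioners for variable-degree hp finite elements*, arXiv:2606.03141.
17. S. V. Nepomnyaschikh, *Mesh theorems on traces, normalizations of function traces and their inversion*, Soviet J. Numer. Anal. Math. Modelling 6 (1991).
18. L. F. Pavarino, *Additive Schwarz methods for the p-version finite element method*, Numer. Math. 66 (1994).
19. W. Pazner, *The high-order finite element Duffy de Rham complex and low-order-refined preconditioning*, arXiv:2604.00148.
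20. W. Pazner, T. Kolev and C. Dohrmann, *Low-order preconditioning for the high-order finite element de Rham complex*, arXiv:2203.02465.
21. J. Schöberl, J. M. Melenk, C. Pechstein and S. Zaglmayr, *Additive Schwarz preconditioning for p-version triangular and tetrahedral finite elements*, IMA J. Numer. Anal. 28 (2008).
22. Y. Xu, *Approximation and orthogonality in Sobolev spaces on a triangle*, Constr. Approx. 46 (2017).
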